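\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title[Product forms for matching networks]{Product forms for stochastic matching on hypergraphs and general networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every stabilizable stochastic matching model on a hypergraph has a matching policy under which the stationary queue lengths are independent. Up to a bounded term due to periodicity, they can be made geometric, with a mean of optimal order in heavy traffic. More generally, we consider networks in which items arrive in batches, matches may produce new items, and matching speeds may be constrained. For every stabilizable network we construct a policy whose stationary distribution is explicit and built on a product of negative binomial laws. We identify the best decay rate that any policy can achieve for the tail of the holding cost, and show that our policies approach it. These policies depend on the arrival rates and are not greedy.
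\end{abstract}

\maketitle

\section{Introduction}

In a stochastic matching model, items of finitely many classes arrive at random, wait in a buffer, and leave in compatible groups. Two questions have shaped the subject: when can the buffer be kept stable, and can its stationary distribution be computed? When items leave in pairs, the policy `First Come, First Matched' (\textsc{fcfm}) answers both. In the bipartite model of \cite{CKW09}, where a customer and a server of independent classes arrive together, its stationary distribution has a product form \cite{AW12,ABMW18}. In the general model of \cite{MM16}, where items arrive singly on a non-bipartite graph, \textsc{fcfm} is stable whenever some policy is, and again has a product form \cite{MBM21,Com22}. Begeot, Marcovici, Moyal and Rahme \cite{BMMR21} carried both properties over to multigraphs, in which two items of one class may be compatible.

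Assembly systems and kidney exchange cycles call for larger groups, and hence for matching models on hypergraphs \cite{GW14,NS19,RM21}. For these models the first question was recently settled by Mathieu \cite{Mat26} and by Nguyen and Bu\v{s}i\'c \cite{NB26a,NB26b}; see \cite{CMVB} for the associated polytope of matching rates. To our knowledge the second has remained open: no policy with an explicit stationary distribution is known for general hypergraphs, or for the bipartite model with correlated arrivals of \cite{BGM13}. The reversibility argument behind \textsc{fcfm} exchanges the two members of each matched pair, and has no evident counterpart for triples. In fact, on some stabilizable hypergraphs all greedy policies are unstable \cite{Mat26}.

Synchronization is an old obstacle to product forms. The networks of Jackson and Kelly \cite{Jac57,Kel79} move one customer at a time, and two queues fed by simultaneous arrivals already have a much more complicated equilibrium \cite{FH84}. The product forms of \cite{MN10,ACK10} for Petri nets and reaction networks require weak reversibility, which fails when items arrive singly and leave in groups. Other constructions remove incomplete groups, add arrivals at empty queues, or alter the transition rates on the boundary of the state space \cite{MT97,CMP99,BB02}. A matching policy has less freedom. It cannot change the arrivals, and it can only remove complete groups.

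In this paper we show that this freedom is nevertheless enough. We work with \emph{matching networks}, which include the matching models above as well as multi-stage assembly and fork-join systems with limited speeds. Our results are the following.
\begin{itemize}
\item Every stabilizable network has a policy whose stationary state is a vector of independent negative binomial variables, plus a bounded independent offset due to periodicity, conditioned on the conserved quantities if there are any (Theorem \ref{thm:main}). When every class can arrive singly, the queue lengths are exactly independent. The matching rates can be prescribed.
\item We compute the best exponential decay rate of the holding cost over all policies, and these policies come arbitrarily close to it (Theorem \ref{thm:tail}).
\item On a hypergraph, the negative binomial variables can be taken geometric, as in a Jackson network. Their mean is then inversely proportional to the stability margin, and no policy has a better order (Theorem \ref{thm:geom}).
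\end{itemize}
Unlike \textsc{fcfm}, our policies let compatible items wait and depend on the arrival rates. They are therefore not maximal in the sense of \cite{BMMR21}, where a single policy must serve all stabilizable rates. The constants also depend on the network, and can be large.

The method is to choose the stationary distribution first and then solve for the policy. The balance equations reduce to one polynomial identity, and we show that stabilizability gives a solution that is positive on a box. Multiplication by a negative binomial generating function then turns positive values into positive coefficients, in the spirit of P\'olya's theorem \cite{Pol28}. We also use the classical correspondence between lattice paths and binomial ideals \cite{ES96}. A related idea is that a random variable with positive mean dominates zero once a suitable independent noise is added to both \cite{PST20,Fri20}. A stationary buffer plays the role of that noise, which here must live on the orthant and have independent coordinates. Optimal decay rates were obtained for scheduling problems, by sample-path large deviations, in \cite{SR01,VL13}.

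Section \ref{sec:prelim} fixes the notation and Section \ref{sec:model} defines the model. The main results are stated in Section \ref{sec:results}, illustrated in Section \ref{sec:examples}, and proved in Sections \ref{sec:nec}, \ref{sec:main} and \ref{sec:other}.

\section{Preliminary}\label{sec:prelim}

\subsection*{General notation}
Let $\N=\{0,1,\dots\}$ and let $\V$ be a finite set of size $d$. We write $(\be_v)_{v\in\V}$ for the canonical basis of $\R^\V$, $\one$ for the vector of ones, and $|x|=\sum_v x_v$ for $x\in\N^\V$. Inequalities between vectors, strict or not, are meant in every coordinate, and $[0,w]=\{z:0\le z\le w\}$. For an integer vector $x$ we set $z^x=\prod_v z_v^{x_v}$, with $0^0=1$. For a real $s>0$, $z^s$ is the vector $(z_v^s)_v$. A vector \emph{meets} $S\subset\V$ if it has a non-zero coordinate in $S$.

\subsection*{Generating functions}
We identify a summable family $(p[x])_{x\in\N^\V}$ with the series $p(z)=\sum_x p[x]z^x$, so that products of series are convolutions. We set $p[x]=0$ for $x\notin\N^\V$, and $p[D]=\sum_{x\in D}p[x]$ for $D\subset\Z^\V$.

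\subsection*{Negative binomial laws}
For an integer $N\ge1$ and $\rho\in(0,1)^\V$, let $\nu=\nu_{N,\rho}$ be the product probability measure
\[
\nu[x]=\prod_{v\in\V}\binom{x_v+N-1}{x_v}(1-\rho_v)^N\rho_v^{x_v},
\qquad
\nu(z)=\prod_{v\in\V}\Big(\frac{1-\rho_v}{1-\rho_vz_v}\Big)^N .
\]
Its marginals are geometric when $N=1$. For a polynomial $p$, put
\[
Tp(x)=\frac{(p\nu)[x]}{\nu[x]}\quad\text{for }x\in\N^\V,\qquad Tp(x)=0\quad\text{for }x\in\Z^\V\setminus\N^\V .
\]

\begin{lemma}\label{lem:T}
The function $Tp$ is bounded, and the following holds for all $x\in\N^\V$.
\begin{enumerate}
\item[(i)] If $N=1$, then $Tp(x)=\sum_{k\le x}p[k]\rho^{-k}$. If moreover $p$ has degree at most one in each variable, then $Tp(x)=p(y)$, where $y_v=\rho_v^{-1}\ind{x_v\ge1}$.
\item[(ii)] If $N\ge2$ and $\zeta_v(x)=\rho_v^{-1}x_v/(x_v+N-1)$, then
\[
\big|Tp(x)-p(\zeta(x))\big|\le\frac1{N-1}\sum_k\big|p[k]\big|\,|k|^2\rho^{-k}.
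\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(t)=t/(t+N-1)$ for $t>0$, and $\beta(t)=0$ for $t\le0$. Then
\[
\frac{\nu[x-k]}{\nu[x]}=\rho^{-k}\prod_{v\in\V}\prod_{j=0}^{k_v-1}\beta(x_v-j).
\]
As $0\le\beta\le1$, this gives the boundedness and (i). For $N\ge2$ the function $\beta$ is Lipschitz with constant $1/(N-1)$. Replacing each of the $|k|$ factors $\beta(x_v-j)$ by $\beta(x_v)$ therefore changes their product by at most $|k|^2/(N-1)$.
\end{proof}

\section{The model}\label{sec:model}

\subsection{Matching networks}
A \emph{matching network} on the set of classes $\V$ consists of:
\begin{enumerate}
\item a finite set $\A\subset\N^\V\setminus\{0\}$ of \emph{batches}, with a probability measure $\mu$ of full support on $\A$;
\item a finite set $\E$ of \emph{match types}, each $e\in\E$ having an input $e^-\in\N^\V\setminus\{0\}$ and an output $e^+\in\N^\V$;
\item a closed convex \emph{capacity set} $\C\subset\R_+^\E$, which contains a positive vector and contains $[0,r]$ whenever it contains $r$.
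\end{enumerate}
The state $x\in\N^\V$ counts the waiting items of each class. Batches arrive according to a Poisson process of rate one and are drawn independently from $\mu$. A batch $a$ changes $x$ into $x+a$. A match of type $e$ is possible when $x\ge e^-$, and changes $x$ into $x-\bar e$, where $\bar e=e^--e^+$. The speeds at which matches are performed must form a vector of $\C$. We call the network \emph{unconstrained} if $\C=\R_+^\E$, and matches may then be instantaneous. The set $\C^\circ=\bigcup_{0<s<1}s\,\C$ is convex and relatively open in $\R_+^\E$.

The \emph{hypergraph model} is the unconstrained network in which $\A=\{\be_v:v\in\V\}$, all outputs are zero, and each input is the indicator vector of a subset of $\V$, called a hyperedge. In this model we identify $e$ with its input and view $\mu=(\mu_v)$ as a vector of $\R^\V$. Taking instead inputs of the form $\be_u+\be_v$, with $u=v$ allowed, gives the multigraph model of \cite{BMMR21}. Batches made of a customer and a server give the model of \cite{BGM13}. In general, a matching network is a Petri net with Poisson input and controlled transitions.

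We attach to the network the polynomials
\[
\ell(z)=\sum_{a\in\A}\mu(a)(z^a-1),\qquad g_e(z)=z^{e^-}-z^{e^+}\quad(e\in\E).
\]

\subsection{Policies and stable regimes}
A \emph{Markov policy} is a bounded map $r:\N^\V\to\C$ such that $r_e(x)=0$ unless $x\ge e^-$. It defines a continuous-time Markov chain $X$, in which a match of type $e$ occurs at rate $r_e(x)$ in state $x$.

All the policies that we construct are of this kind. To compare them with policies that use more information, such as \textsc{fcfm}, we describe a steady state through its probability flows.

\begin{definition}\label{def:regime}
A \emph{stable regime} is a probability measure $\pi$ on $\N^\V$ with $\pi[0]>0$, together with non-negative summable families $J_e$, $e\in\E$, such that:
\begin{enumerate}
\item[(a)] the balance equations hold, that is, as power series,
\begin{equation}\label{eq:balance}
\ell\,\pi=\sum_{e\in\E}g_eJ_e;
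\end{equation}
\item[(b)] unless the network is unconstrained, $(J_e[x-e^-])_{e\in\E}\in\pi[x]\,\C$ for all $x$;
\item[(c)] the transitions $x\to x+a$ with $\pi[x]>0$, and $y+e^-\to y+e^+$ with $J_e[y]>0$, form a strongly connected graph.
\end{enumerate}
Its \emph{matching rates} are $m_e=J_e(\one)$. The network is \emph{stabilizable} if it has a stable regime.
\end{definition}

Here $J_e[y]$ is the long-run frequency of the transition $y+e^-\to y+e^+$, and the coefficient of $z^x$ in \eqref{eq:balance} says that $x$ is entered as often as it is left. Any policy that regenerates at the empty buffer, with cycles of finite mean duration and finite mean number of matches, gives a stable regime. Simultaneous events are counted one after the other, and (b) follows from the convexity of $\C$. Summing \eqref{eq:balance} against a bounded function $f$ gives
\begin{equation}\label{eq:test}
\sum_{x,a}\pi[x]\mu(a)\big(f(x+a)-f(x)\big)=\sum_{y,e}J_e[y]\big(f(y+e^-)-f(y+e^+)\big).
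\end{equation}

\subsection{State space and periodicity}\label{sub:lattice}
Let $\Lambda_0$ be the subgroup of $\Z^\V$ generated by the vectors $\bar e$, and let $\Lambda$ be generated by $\Lambda_0$ and $\A$. A system that starts empty stays in
\[
\X=\N^\V\cap\Lambda .
\]
Modulo $\Lambda_0$, the state performs a random walk on which the policy has no influence. For a graph, this is the parity of the number of items. A stationary distribution must be invariant for this walk, which motivates the next definition.

\begin{definition}
An \emph{offset} is a finitely supported probability measure $U$ on $\N^\V$ such that $U[0]>0$ and $U[D+a]=U[D]$ for every $a\in\A$ and every coset $D$ of $\Lambda_0$.
\end{definition}

Offsets exist as soon as $\Lambda_0$ has finite index in $\Lambda$:
\begin{itemize}
\item If $\Lambda_0=\Lambda$, take $U=1$, the point mass at $0$. This is the case for the bipartite model on a connected graph.
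\item If $\Lambda_0$ has rank $d$, choose $k_v\ge1$ with $k_v\be_v\in\Lambda_0$ and let $U$ be uniform on $\prod_v\{0,\dots,k_v-1\}$. For a connected non-bipartite multigraph, one may instead take $U=(1+z_v)/2$ for a single class $v$.
\item In general, choose $k_a\ge1$ with $k_aa\in\Lambda_0$ and take the law of $\sum_aB_aa$, where the $B_a$ are independent and uniform on $\{0,\dots,k_a-1\}$.
\end{itemize}
In the first two cases $U$ is a product measure.

\section{Main results}\label{sec:results}

The following conditions replace the condition \textsc{Ncond} of \cite{MM16,BMMR21}.

\begin{definition}
The network satisfies \textsc{Ncond} \emph{with rates} $m$ if:
\begin{enumerate}
\item[(N1)] $m>0$, $m\in\C^\circ$ and $\sum_a\mu(a)a=\sum_em_e\bar e$;
\item[(N2)] every batch lies in the linear span of the $\bar e$, that is, $\Lambda_0$ has finite index in $\Lambda$;
\item[(N3)] for every non-empty $S\subset\V$, there is $e\in\E$ whose input meets $S$ and whose output does not;
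\item[(N4)] for every non-empty $S\subset\V$ met by no batch, there is $e\in\E$ whose output meets $S$ and whose input does not.
\end{enumerate}
\end{definition}

In the language of Petri nets, (N3) and (N4) exclude traps and siphons. For the hypergraph model, \textsc{Ncond} says that the hyperedges span $\R^\V$ and that $\mu$ is a combination of them with positive coefficients. Criteria of this kind are known in that setting \cite{CMVB,Mat26,NB26a}. The next result shows that assuming \textsc{Ncond} loses no generality.

\begin{proposition}\label{prop:nec}
Consider a stable regime with matching rates $m$. Delete the match types with $m_e=0$, and the classes that appear in no state of the graph of Definition~\ref{def:regime}(c). The resulting network satisfies \textsc{Ncond} with rates $m$.
\end{proposition}

Proposition \ref{prop:nec} is proved in Section \ref{sec:nec}. Now suppose that \textsc{Ncond} holds with rates $m$, and fix an offset $U$.

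\begin{definition}
The pair $(N,\rho)$ is \emph{realizable} if there is a Markov policy under which $X$ is irreducible and positive recurrent on $\X$, with matching rates $m$ and stationary distribution
\begin{equation}\label{eq:Pi}
\Pi[x]=\alpha\,(U\nu_{N,\rho})[x],\quad x\in\X,\qquad\text{where }\alpha^{-1}=(U\nu_{N,\rho})[\X].
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the network satisfies \textsc{Ncond} with rates $m$, and let $U$ be an offset. There are $\rho_0<1$ and $N_0$ such that $(N,\rho)$ is realizable for all $N\ge N_0$ and all $\rho\in[\rho_0,1)^\V$.

In particular, if $\Lambda_0$ has rank $d$ or equals $\Lambda$, some stable policy with matching rates $m$ has a stationary distribution of the form
\[
\Pi[x]=\alpha\prod_{v\in\V}\pi_v[x_v],\qquad x\in\X,
\]
where each $\pi_v$ is the convolution of a negative binomial law and a uniform law. If $\Lambda=\Z^\V$, the stationary queue lengths under this policy are independent.
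\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The policy has the form
\begin{equation}\label{eq:policy}
r_e(x)=\frac{T(z^{e^-}q_e)(x)}{TU(x)},
\end{equation}
for polynomials $q_e$ that satisfy
\begin{equation}\label{eq:identity}
U\ell=\sum_{e\in\E}q_eg_e .
\end{equation}
If $\Lambda_0$ neither has rank $d$ nor equals $\Lambda$, then \eqref{eq:Pi} is a finite mixture of translated product forms.

\begin{remark}
In an unconstrained network, the policy can be made to act only at arrival times, as in the discrete-time models of \cite{MM16,BMMR21}. After each arrival, repeat the following step. In the current state $x$, perform a match of type $e$ with probability $r_e(x)/(1+\sum_{e'}r_{e'}(x))$, and stop with the remaining probability. The states at which this procedure stops have the law of $X$ observed just before the arrivals. Since arrivals are Poisson, their stationary distribution is again $\Pi$.
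\end{remark}

We next determine how light the tail of a stationary distribution can be. For $z\in\R_+^\V$, let
\[
\kappa(z)=\sup_{r\in\C}\ \sum_{e:\,g_e(z)>0}r_e\Big(1-\frac{z^{e^+}}{z^{e^-}}\Big)\in[0,\infty],
\]
and set
\[
\W=\big\{w\ge\one:\ \ell(z)\le\kappa(z)\text{ for all }z\in[0,w]\big\}.
\]
Note that $\one\in\W$, because $\ell\le0$ on $[0,\one]$. For a vector $h\in\R_+^\V$ of holding costs, define the \emph{decay rate} of a measure $\pi$, and a candidate for its optimum, by
\[
\gamma_h(\pi)=\sup\Big\{\gamma\ge0:\sum_x\pi[x]e^{\gamma h\cdot x}<\infty\Big\},
\qquad
\gamma_h^*=\sup\big\{\gamma\ge0:(e^{\gamma h_v})_v\in\W\big\}.
\]

\begin{theorem}\label{thm:tail}
Under the assumptions of Theorem \ref{thm:main}, let $w\ge\one$.
\begin{enumerate}
\item[(i)] If some stable regime satisfies $\pi(w)<\infty$, then $w\in\W$.
\item[(ii)] If $w\in\W$ and $0<s<1$, there is $\rho$, with $\rho_vw_v^s<1$ for all $v$, such that $(N,\rho)$ is realizable for all large $N$.
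\end{enumerate}
Consequently, $\gamma_h^*$ is the supremum of the decay rates of all stable regimes. It is also the supremum over the realizable distributions \eqref{eq:Pi} alone, for each choice of $m$.
\end{theorem}

Thus neither the product form nor the choice of matching rates costs anything on the exponential scale. For hypergraphs we can also take $N=1$, with control of the mean. When \textsc{Ncond} holds, define the \emph{stability margin}
\[
\delta(\mu)=\max\Big\{\min_{e}m_e:\ m\ge0,\ \sum_em_e\,e=\mu\Big\}>0 .
\]

\begin{theorem}\label{thm:geom}
Consider a hypergraph whose hyperedges span $\R^\V$, and an offset $U$. There is $c>0$, depending only on the hypergraph and on $U$, such that the following holds for every arrival law $\mu=\sum_em_e\,e$ with $m>0$.
\begin{enumerate}
\item[(i)] If $0<\varepsilon\le c\min_em_e$, the pair $N=1$, $\rho=(1+\varepsilon)^{-1}\one$ is realizable. The stationary state is then $Y+B$, where the $Y_v$ are independent geometric variables of mean $1/\varepsilon$, and $B$ has law $U$ and is independent of $Y$.
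\item[(ii)] Every stable regime satisfies
\[
\sum_x\pi[x]\,|x|\ \ge\ \frac{c\,\min_v\mu_v}{\delta(\mu)}-1 .
\]
\end{enumerate}
\end{theorem}

We may choose $m$ so that $\varepsilon=c\,\delta(\mu)$ is allowed in (i). The mean number of items is then within a constant factor of the optimum as $\delta(\mu)\to0$, provided that the $\mu_v$ stay bounded away from zero. If the hyperedges generate $\Z^\V$, we can take $B=0$, and the buffer has exactly the stationary law of $d$ independent M/M/1 queues. Theorems \ref{thm:tail} and \ref{thm:geom} are proved in Section \ref{sec:other}.

\section{A few examples}\label{sec:examples}

In the first three examples $\Lambda_0=\Z^\V$ and $U=1$. It is then enough to solve \eqref{eq:identity}, and to check that $Tq_e>0$ and that the rates \eqref{eq:policy} lie in $\C$; see Proposition \ref{prop:policy} below. As in Lemma \ref{lem:T}, we write $y_v=\rho_v^{-1}\ind{x_v\ge1}$.

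\begin{ex}
Each order (class $1$) needs one component of class $2$ and one of class $3$, and surplus components may be discarded. The hyperedges are $\{1,2,3\}$, $\{2\}$ and $\{3\}$, and \textsc{Ncond} reads $\mu_1<\min(\mu_2,\mu_3)$. We have
\begin{multline*}
\ell=\mu_1(z_1z_2z_3-1)+\Big(\mu_2-\mu_1z_1\frac{1+z_3}2\Big)(z_2-1)\\
+\Big(\mu_3-\mu_1z_1\frac{1+z_2}2\Big)(z_3-1).
\end{multline*}
For $\rho$ close to $\one$, the three queues are therefore independent and geometric under the policy $r_{123}=\mu_1y_1y_2y_3$,
\[
r_2=y_2\Big(\mu_2-\mu_1y_1\frac{1+y_3}2\Big),\qquad r_3=y_3\Big(\mu_3-\mu_1y_1\frac{1+y_2}2\Big).
\]
\end{ex}

\begin{ex}
In the model of \cite{FH84}, each arrival brings one job to each of two queues. Suppose that each server has maximal speed $\sigma>1$, so that $\C=[0,\sigma]^2$. Then
\[
\ell=z_1z_2-1=\frac{1+z_2}2(z_1-1)+\frac{1+z_1}2(z_2-1).
\]
Let $w>1$ solve $w(1+w)=2\sigma$, and take $\rho_1=\rho_2=1/w$. Under \eqref{eq:policy}, a busy server works at speed $\sigma$ if the other is busy, and at speed $w/2$ if not. The two queues are then independent and geometric. The decay rate $\log w$ of their sum is optimal, since $\ell(t,t)>\kappa(t,t)$ for $t>w$.
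\end{ex}

\begin{ex}
Theorem \ref{thm:main} can fail with $N_0=1$. Suppose that items of a single class arrive singly and leave in groups of two or three. No match is possible in state $1$, so \eqref{eq:balance} forces $\pi[1]\ge\pi[0]$, and no geometric law is stationary. On the other hand,
\[
5(z-1)=(2-3z+2z^2)(z^2-1)+(3-2z)(z^3-1).
\]
For $N=2$ and $\rho=4/5$, the images under $T$ of the two multipliers equal $2$ and $3$ at $x=0$. For $x\ge1$ they equal $\frac{11x-9}{8(x+1)}$ and $\frac{x+6}{2(x+1)}$. All these values are positive, so $(2,4/5)$ is realizable.
\end{ex}

\begin{ex}
Consider a stabilizable multigraph model, and let $\mathcal N(I)$ be the neighborhood of a set $I$. We claim that
\[
\gamma_\one^*=\log\,\min_I\frac{\mu(\mathcal N(I))}{\mu(I)},
\]
where $I$ ranges over the non-empty independent sets, which contain no looped class. For a real $w>1$, we have $w\one\in\W$ if and only if $\ell(z)\le0$ for all $z\in[0,w\one]$ with $z_uz_v\le1$ on every edge. The vector equal to $w$ on $I$, to $1/w$ on $\mathcal N(I)$ and to $1$ elsewhere shows that $w\mu(I)\le\mu(\mathcal N(I))$ is necessary.

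Conversely, assume these inequalities. Raising to $1/w$ the coordinates of $z$ below that value preserves the constraints and increases $\ell$. So we may write $z_v=w^{\theta_v}$ with $|\theta_v|\le1$, and
\[
\theta_v=\int_0^1\big(\ind{\theta_v>t}-\ind{\theta_v<-t}\big)\,dt .
\]
Each set $\{\theta>t\}$ is empty or independent, and its neighborhood lies in $\{\theta<-t\}$. Since $\ell$ is convex in $\theta$, Jensen's inequality gives $\ell(z)\le0$.
\end{ex}

\section{Proof of Proposition \ref{prop:nec}}\label{sec:nec}

We work in the reduced network, where $m>0$. Apply \eqref{eq:test} to $f(x)=\min(x_v,K)$ and let $K\to\infty$. The increments of $f$ are bounded uniformly in $K$, so dominated convergence gives $\sum_a\mu(a)a=\sum_em_e\bar e$. If the network is unconstrained, then $\C^\circ=\R_+^\E$. Otherwise, since no input is zero,
\[
m=\sum_{x\ne0}\big(J_e[x-e^-]\big)_{e}\in(1-\pi[0])\,\C\subset\C^\circ .
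\]
This proves (N1).

Let $\theta$ be orthogonal to all the $\bar e$, and apply \eqref{eq:test} to $f(x)=\exp(it\,\theta\cdot x)$. This gives
\[
\Big(\sum_x\pi[x]e^{it\theta\cdot x}\Big)\Big(\sum_a\mu(a)e^{it\theta\cdot a}-1\Big)=0 .
\]
For small real $t$ the first factor is non-zero, so the second vanishes. Hence $\theta\cdot a=0$ for all $a$, which proves (N2).

Finally, let $S$ be a non-empty set of classes. The graph of Definition \ref{def:regime}(c) contains $0$ and a state $x$ that meets $S$. On a path from $x$ to $0$, consider the first transition after which the state does not meet $S$. It is a match whose input meets $S$ and whose output does not, so (N3) holds. On a path from $0$ to $x$, the first transition after which the state meets $S$ gives (N4) in the same way. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section, \textsc{Ncond} holds with rates $m$, and $U$ is an offset. We first solve \eqref{eq:identity} without regard to signs, and show how a positive solution yields a policy. We then find positive solutions at each point of a box, and assemble them into a polynomial one.

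\subsection{An algebraic solution}
A \emph{forward step} of type $e$ goes from $u+e^-$ to $u+e^+$, for some $u\in\N^\V$. A \emph{backward step} is the reverse of a forward step, and a \emph{path} is a finite sequence of steps of either kind. Paths can be reversed, and translated by any vector of $\N^\V$.

\begin{lemma}\label{lem:path}
Some state $x^*>0$ is joined to $0$ by a path. Moreover, let $x,y\in\N^\V$ and $n\in\Z^\E$ satisfy $x-y=\sum_en_e\bar e$. Then there is a path from $x$ to $y$ in which, for each $e$, the number of forward steps of type $e$ minus the number of backward ones is $n_e$.
\end{lemma}

\begin{proof}
The set of states joined to $0$ is closed under addition, so it contains a state $x^*$ whose support contains all the other supports. Suppose that $S=\{v:x_v^*=0\}$ is not empty, and take $e$ as in (N3). For large $K$ we have $Kx^*\ge e^+$, and a backward step of type $e$ from $Kx^*$ leads to a state that meets $S$. This is a contradiction, so $x^*>0$.

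Now take $K$ large and fix a path from $0$ to $Kx^*$. Follow its translate from $x$ to $x+Kx^*$. There is then enough room to make $|n_e|$ steps of each type $e$, in the direction given by the sign of $n_e$, and this leads to $y+Kx^*$. Return to $y$ along the reversed translate of the fixed path.
\end{proof}

A forward step lowers the monomial of the current state by $z^ug_e$. Summing along the path of Lemma \ref{lem:path}, we obtain polynomials $p_e$ such that
\begin{equation}\label{eq:telescope}
z^x-z^y=\sum_ep_eg_e,\qquad p_e(\one)=n_e,\qquad z^{e^-}p_e\text{ is supported in }y+\Lambda_0 .
\end{equation}

For polynomials $p$ and $p'$, write $p\equiv p'$ if $p[D]=p'[D]$ for every coset $D$ of $\Lambda$. This is equality in the group algebra of $\Z^\V/\Lambda$, so it is compatible with sums and products. Note that $g_e\equiv0$.

\begin{definition}
A \emph{solution} is a family of real polynomials $(q_e)_{e\in\E}$ that satisfies \eqref{eq:identity} and $z^{e^-}q_e\equiv m_eU$ for all $e$.
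\end{definition}

When $\Lambda=\Z^\V$, the second condition just says that $q_e(\one)=m_e$.

\begin{lemma}\label{lem:algebra}
There is a solution $q^0$. It can be chosen to depend linearly on $(\mu,m)$.
\end{lemma}

\begin{proof}
Let $D$ be a coset of $\Lambda$ with $U[D]>0$, and let $U_D$ be the restriction of $U$ to $D$. The polynomial $U_D\ell$ is supported in $D$. By the definition of an offset, its coefficients sum to zero on each coset of $\Lambda_0$. It is therefore a linear combination of binomials $z^x-z^y$ with $x,y\in D$ and $x-y\in\Lambda_0$. By \eqref{eq:telescope},
\[
U_D\ell=\sum_ep_eg_e,\qquad\text{with each }z^{e^-}p_e\text{ supported in }D .
\]
Taking gradients at $z=\one$ gives $U[D]\sum_a\mu(a)a=\sum_ep_e(\one)\bar e$. So the vector $U[D]m-p(\one)$ lies in the kernel of the map $n\mapsto\sum_en_e\bar e$, and this kernel is spanned by integer vectors. For each such integer vector, \eqref{eq:telescope} with $x=y\in D$ gives a relation among the $g_e$. After adding a real combination of these relations, we may assume that $p_e(\one)=U[D]m_e$ for all $e$. Summing over $D$ gives a solution.

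This argument applies to every real pair $(\mu,m)$ with $\sum_a\mu(a)a=\sum_em_e\bar e$. These pairs form a vector space, so we may choose $q^0$ on a basis and extend it linearly.
\end{proof}

\subsection{From a solution to a policy}

\begin{proposition}\label{prop:policy}
Fix $(N,\rho)$ and a solution $q$, and define $r$ by \eqref{eq:policy}. Suppose that $Tq_e(x)>0$ and $r(x)\in\C$ for all $e\in\E$ and $x\in\N^\V$. Then $(N,\rho)$ is realizable.
\end{proposition}

\begin{proof}
Put $\pi=U\nu$ and $J_e=q_e\nu$. Both are positive on $\N^\V$, and $\pi[x]r_e(x)=J_e[x-e^-]$. Hence $r_e(x)>0$ if $x\ge e^-$, and $r_e(x)=0$ otherwise. Since $TU\ge U[0]$ on $\N^\V$, the map $r$ is bounded by Lemma \ref{lem:T}. It is thus a Markov policy.

Multiply \eqref{eq:identity} by $\nu$ and compare the coefficients of $z^x$. This gives
\[
\pi[x]\Big(1+\sum_er_e(x)\Big)=\sum_a\mu(a)\pi[x-a]+\sum_eJ_e[x-e^+],
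\]
which are the global balance equations of the chain on $\N^\V$. The chain has bounded rates and an invariant probability measure that charges every state. All its states are therefore positive recurrent, and all its communicating classes are closed.

Every forward step has positive rate, so the two ends of any step communicate. By Lemma \ref{lem:path}, so do any two states that differ by an element of $\Lambda_0$. Successive arrivals lead from $0$ to every element of the finite group $\Lambda/\Lambda_0$. The class of $0$ is thus $\X$, and the stationary distribution on it is \eqref{eq:Pi}.

Finally, the number $(p\nu)[\X]=\sum_kp[k]\,\nu[\Lambda-k]$ depends only on the class of the polynomial $p$ for $\equiv$. The matching rate of type $e$ is therefore
\[
\alpha\,(z^{e^-}q_e\nu)[\X]=\alpha\,m_e\,(U\nu)[\X]=m_e .\qedhere
\]
\end{proof}

\subsection{Positive solutions at a point}
Write $g=(g_e)_{e\in\E}$, and for $z\in\R_+^\V$ let
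\[
Q(z)=\big\{u\in(0,\infty)^\E:\ (z^{e^-}u_e)_e\in\C^\circ\big\}.
\]
Each $Q(z)$ is convex and non-empty, and its closure contains every $u\ge0$ with $(z^{e^-}u_e)_e\in\C$. The set of pairs $(z,u)$ with $u\in Q(z)$ is open in $\R_+^\V\times\R^\E$.

We call $z$ \emph{good} if $u\cdot g(z)=\ell(z)$ for some $u\in Q(z)$. A \emph{section} on a set of good points is a choice of such a $u$ that is continuous in $z$. Let $Z=\{z\in\R_+^\V:g(z)=0\}$, and note that $U(z)\ge U[0]>0$ on $\R_+^\V$.

\begin{lemma}\label{lem:open}
The map $q^0/U$ is a section on a neighborhood of $Z$. Every good point has a neighborhood that carries a section. In particular, the good points form an open subset of $\R_+^\V$ that contains $Z$.
\end{lemma}

\begin{proof}
Let $z\in Z$. The value of $z^x$ does not change along a path, so $z^{x^*}=1$ and $z>0$. Moreover $z^x=1$ for $x\in\Lambda_0$, and hence for $x\in\Lambda$ by (N2). Polynomials that are equivalent for $\equiv$ therefore agree at $z$, so $z^{e^-}q_e^0(z)/U(z)=m_e$. By (N1), $q^0(z)/U(z)\in Q(z)$. This persists near $z$, and $(q^0/U)\cdot g=\ell$ holds everywhere.

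Now let $z_0\notin Z$ be good, with associated vector $u_0$. Then
\[
z\longmapsto u_0+\frac{\ell(z)-u_0\cdot g(z)}{g(z)\cdot g(z)}\,g(z)
\]
is a section near $z_0$.
\end{proof}

\begin{lemma}\label{lem:good}
If $w\in\W$ and $0<s<1$, then every point of $[0,w^s]$ is good.
\end{lemma}

\begin{proof}
Let $z\in[0,w^s]$. By Lemma \ref{lem:open} we may assume that $z\notin Z$. Let $S=\{v:z_v=0\}$. As $Q(z)$ is convex, it suffices to show that
\[
\inf_{u\in Q(z)}u\cdot g(z)<\ell(z)<\sup_{u\in Q(z)}u\cdot g(z).
\]
Both bounds may be tested on the closure of $Q(z)$.

\emph{The left inequality.} If $S$ is empty, take $u_e=m_e/z^{e^-}$. From $t-1\ge\log t$ and (N1),
\begin{align*}
\ell(z)-u\cdot g(z)&=\sum_a\mu(a)(z^a-1)+\sum_em_e(z^{-\bar e}-1)\\
&>\sum_a\mu(a)\log z^a-\sum_em_e\log z^{\bar e}=0 .
\end{align*}
The inequality is strict because $z^{\bar e}\ne1$ for some $e$. If $S$ is not empty, (N3) gives a type $e$ with $z^{e^-}=0<z^{e^+}$. Then $g_e(z)<0$ and $u_e$ can be taken arbitrarily large, so the infimum is $-\infty$.

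\emph{The right inequality.} For $r\in\C$, take $u_e=r_e/z^{e^-}$ when $g_e(z)>0$, and $u_e=0$ otherwise. This shows that the supremum is at least $\kappa(z)$. It remains to prove that $\ell(z)<\kappa(z)$.

Suppose first that $z^a\ne1$ for some batch $a$, and write $z=y^s$ with $y\in[0,w]$. For $t\ge0$ we have $t^s-1\le s(t-1)$, with equality only at $t=1$. Hence
\[
\ell(z)<s\,\ell(y)\le s\,\kappa(y)\le\kappa(z).
\]

Suppose now that $z^a=1$ for all $a$. Then $\ell(z)=0$, and it is enough to find $e$ with $g_e(z)>0$. If $S$ is empty, (N1) gives $\sum_em_e\log z^{\bar e}=0$. The terms are not all zero, so one of them is positive. If $S$ is not empty, no batch meets it, and (N4) gives a type $e$ with $z^{e^+}=0<z^{e^-}$.
\end{proof}

\subsection{A positive polynomial solution}

\begin{proposition}\label{prop:certificate}
Let $\omega>\one$, and suppose that every point of $[0,\omega]$ is good. Then there is a solution $q$ such that $q(z)/U(z)\in Q(z)$ for all $z\in[0,\omega]$. Moreover, there is $N_0$ such that $(N,\rho)$ is realizable whenever $N\ge N_0$ and $\omega_v^{-1}\le\rho_v<1$ for all $v$.
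\end{proposition}

\begin{proof}
\emph{Step 1: a continuous solution.} Let $O$ be an open neighborhood of $Z$ on which $q^0/U$ is a section. By Lemma \ref{lem:open}, the compact set $[0,\omega]\setminus O$ is covered by finitely many open sets that carry sections and whose closures avoid $Z$. For each $z$, the conditions $u\in Q(z)$ and $u\cdot g(z)=\ell(z)$ define a convex set. A partition of unity therefore gives a section $u$ on $[0,\omega]$ that equals $q^0/U$ near $Z$.

\emph{Step 2: a polynomial solution.} The continuous map $\Delta=Uu-q^0$ vanishes near $Z$ and satisfies $\Delta\cdot g=0$. Define a matrix function $M$ on $[0,\omega]$ by $M=0$ on $Z$, and elsewhere by
\[
M_{ee'}=\frac{\Delta_eg_{e'}-\Delta_{e'}g_e}{g\cdot g}.
\]
It is continuous and antisymmetric, and $Mg=\Delta$. By the Weierstrass theorem, $M$ is a uniform limit of antisymmetric matrices $\tilde M$ with polynomial entries. Put
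\[
q=q^0+\tilde Mg .
\]
Antisymmetry gives $(\tilde Mg)\cdot g=0$, so $q$ satisfies \eqref{eq:identity} exactly. Also $q_e\equiv q_e^0$, so $q$ is a solution. The graph of $u$ is a compact subset of the open set $\{(z,u'):u'\in Q(z)\}$. Hence $q/U\in Q$ on all of $[0,\omega]$ once $\tilde M$ is close enough to $M$.

\emph{Step 3: positivity of the coefficients.} By compactness, each $q_e$ has a positive minimum on $[0,\omega]$. Likewise, the vectors
\[
r^*(z)=\big(z^{e^-}q_e(z)/U(z)\big)_e,\qquad z\in[0,\omega],
\]
form a compact subset of $\C^\circ$. If $\rho_v\ge\omega_v^{-1}$ for all $v$, the point $\zeta(x)$ of Lemma~\ref{lem:T}(ii) lies in $[0,\omega]$. Applying that lemma to $q_e$, $z^{e^-}q_e$ and $U$ gives
\[
Tq_e(x)=q_e(\zeta(x))+O(1/N),\qquad r(x)=r^*(\zeta(x))+O(1/N),
\]
uniformly in $x\in\N^\V$ and in $\rho$. For large $N$, the first estimate shows that $Tq_e>0$, and so $r(x)\ge0$. The second then shows that $r(x)\in\C$, because $\C^\circ$ is relatively open in $\R_+^\E$. Proposition \ref{prop:policy} applies.
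\end{proof}

\subsection{Concluding the proof}
Since $\one\in\W$, Lemma \ref{lem:good} shows that every point of $[0,\one]$ is good. By Lemma \ref{lem:open} and compactness, the same is true of $[0,\rho_0^{-1}\one]$ for some $\rho_0<1$. Proposition \ref{prop:certificate} now gives the first assertion of Theorem \ref{thm:main}.

For the second, take for $U$ one of the product offsets of Section \ref{sub:lattice}, so that $U\nu$ is a product measure. If $\Lambda=\Z^\V$, then $\Lambda_0$ has rank $d$ by (N2) and $\X=\N^\V$, so $\Pi$ is this product measure. \qed

\section{Remaining proofs}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:tail}}
(i) Let $z\in[0,w]$, so that $0<\pi(z)<\infty$. We may assume that $\kappa(z)<\infty$. Put $c_e=1-z^{e^+}/z^{e^-}$ if $g_e(z)>0$, and $c_e=0$ otherwise. For all $x$,
\[
\sum_ec_eJ_e[x-e^-]\le\kappa(z)\,\pi[x].
\]
In a constrained network this follows from Definition \ref{def:regime}(b). In an unconstrained one, $\kappa(z)<\infty$ forces all the $c_e$ to vanish.

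Let $f(x)=\min(z^x,K)$. Since $z^{y+e^+}\ge(1-c_e)z^{y+e^-}$ and $0\le c_e\le1$, we have
\[
f(y+e^-)-f(y+e^+)\le c_ef(y+e^-).
\]
The right-hand side of \eqref{eq:test} is therefore at most $\kappa(z)\pi(z)$. As $K\to\infty$, the left-hand side tends to $\ell(z)\pi(z)$ by dominated convergence. Hence $\ell(z)\le\kappa(z)$, and $w\in\W$.

(ii) By Lemmas \ref{lem:good} and \ref{lem:open} and compactness, there is $\omega>w^s$ such that every point of $[0,\omega]$ is good. Apply Proposition \ref{prop:certificate} with $\rho_v=1/\omega_v$.

By (i), every stable regime has $\gamma_h(\pi)\le\gamma_h^*$. Conversely, if $0<\gamma<\gamma_h^*$, then $(e^{\gamma h_v})_v=w^s$ for some $w\in\W$ and $s<1$. The distribution given by (ii) satisfies $\Pi(w^s)\le\alpha\,U(w^s)\,\nu(w^s)<\infty$, so $\gamma_h(\Pi)\ge\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:geom}}
Below, $C$ denotes constants that depend only on the hypergraph and on $U$. Since $\mu$ has mass one, $\sum_em_e\le1$. Let $b=\sum_ee$. Every class lies in a hyperedge, so $b\ge\one$.

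(i) We construct a solution explicitly. Put
\[
R_e=g_e-\sum_{v\in e}(z_v-1),\qquad R=\sum_em_eR_e=\sum_em_eg_e-\ell,\qquad p_e=q_e^0-m_eU .
\]
Then $\sum_ep_eg_e=-UR$ and $p_e(\one)=0$. By Lemma \ref{lem:algebra} we may take $p_e$ linear in $m$. Thus $p_e=\sum_v(1-z_v)p_{e,v}$, where the polynomials $p_{e,v}$ have degrees and coefficients bounded by $C$.

Order the hyperedges, and let $b^{(e)}$ be the sum of those that precede $e$. Telescoping gives $\sum_ez^{b^{(e)}}g_e=z^b-1$. For $0<\varepsilon\le1$, set $K=\lfloor1/\varepsilon\rfloor$ and
\[
\Phi=\frac1K\sum_{j=1}^Kz^{jb},\qquad\Psi=\sum_{j=0}^{K-1}\Big(1-\frac jK\Big)z^{jb},
\]
so that $(z^b-1)\Psi=\Phi-1$. Define
\begin{equation}\label{eq:explicit}
q_e=m_eU+z^{b^{(e)}}\Psi UR+\Phi p_e .
\end{equation}
Then $q_e(\one)=m_e$, and
\[
\sum_eq_eg_e=U(\ell+R)+(\Phi-1)UR-\Phi UR=U\ell .
\]
So $q$ is a solution. By Proposition \ref{prop:policy}, it remains to show that $Tq_e>0$ on $\N^\V$, for $N=1$ and $\rho=(1+\varepsilon)^{-1}\one$.

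By Lemma \ref{lem:T}(i), for every polynomial $p$ and every $k\in\N^\V$,
\begin{equation}\label{eq:shift}
T(z^kp)(x)=(1+\varepsilon)^{|k|}\,Tp(x-k),\qquad x\in\Z^\V .
\end{equation}
We use this only for $|k|\le K|b|+C$, where $(1+\varepsilon)^{|k|}\le C$. We claim that, for all $x\in\Z^\V$,
\begin{equation}\label{eq:faces}
TR(x)\ge-d\varepsilon\sum_v\ind{x_v=0},\qquad\big|T(1-z_v)(x)\big|\le\ind{x_v=0}+\varepsilon .
\end{equation}
Both bounds are trivial off $\N^\V$, and the second is immediate from Lemma \ref{lem:T}(i). For the first, note that $R_e$ has degree at most one in each variable. Let $n$ be the number of classes $v\in e$ with $x_v=0$. If $n=0$, then $TR_e(x)=(1+\varepsilon)^{|e|}-1-|e|\varepsilon\ge0$. If $n\ge1$, then $TR_e(x)=n-1-(|e|-n)\varepsilon\ge-d\varepsilon$. This proves \eqref{eq:faces}.

As $b\ge\one$, for any $x\in\Z^\V$ and $v\in\V$ there is at most one $j$ with $(x-jb)_v=0$. The coefficients of $U$ and $\Psi$ lie in $[0,1]$, and the non-zero coefficients of $\Phi$ equal $1/K\le2\varepsilon$. So \eqref{eq:shift} and \eqref{eq:faces} give
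\[
T\big(z^{b^{(e)}}\Psi UR\big)\ge-C\varepsilon,\qquad\big|T(\Phi p_e)\big|\le C\Big(\frac1K+\varepsilon\Big)\le3C\varepsilon .
\]
By \eqref{eq:explicit}, $Tq_e\ge m_eU[0]-4C\varepsilon$ on $\N^\V$. This is positive when $\varepsilon\le c\min_em_e$ with $c=\min(1,U[0]/(5C))$, which proves (i).

(ii) Write $\delta=\delta(\mu)$. The vector $\mu-\delta b$ lies in the cone generated by the hyperedges, and $\mu-\delta'b$ does not when $\delta'>\delta$. So $\mu-\delta b$ is a boundary point of this cone. A supporting hyperplane gives a vector $\theta$ with
\[
\max_v|\theta_v|=1,\qquad\theta\cdot e\ge0\ \text{ for all }e,\qquad0\le\theta\cdot\mu=\delta\,\theta\cdot b\le\delta|b| .
\]

Fix a bounded non-decreasing $C^2$ function $\psi$ on $\R$ with $\psi''\le-1$ on $[-2,2]$, and with $|\psi'|,|\psi''|\le C_0$ for an absolute constant $C_0$. Take a stable regime, and assume that $\bar x=\sum_x\pi[x]|x|$ is finite, as otherwise there is nothing to prove. Put $L=1+2(C_0+1)\bar x$. By Markov's inequality, the event $|\theta\cdot x|>L$ has probability $\eta\le1/(2(C_0+1))$ under $\pi$.

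Apply \eqref{eq:test} to $f(x)=\psi(\theta\cdot x/L)$. Its right-hand side is non-negative, because $\theta\cdot e\ge0$. Taylor's formula on the left-hand side gives
\[
0\le\frac{C_0\,\theta\cdot\mu}{L}+\frac{\sum_v\mu_v\theta_v^2}{2L^2}\big(-(1-\eta)+C_0\eta\big)
\le\frac{C_0|b|\delta}{L}-\frac{\min_v\mu_v}{4L^2}.
\]
Hence $L\ge\min_v\mu_v/(4C_0|b|\delta)$. This gives (ii), after decreasing $c$ if necessary. \qed

\end{document}
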